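\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{A Counting Proof of the Optimal Load\\ under Uncoded Cache Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caching trades memory at the users for traffic on a shared link. Wan,
Tuninetti and Piantanida proved that, if users cache plain bits and there are
at least as many files as users, then the scheme of Maddah-Ali and Niesen has
the smallest worst-case load, even when cache sizes and file lengths are free
up to sum constraints. In this paper we derive their theorem from three facts:
the pigeonhole principle, the fact that each of $t+1$ users is equally likely
to come first in a random order, and Jensen's inequality. The converse needs
no entropy, index coding bound, induction, sub-files or binomial coefficients.
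It holds at every file length and for every error probability below one.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A network with caches operates in two phases. During placement, the users fill
their memories before they know what they will ask for. During delivery, the
server learns the requests and answers all of them with one broadcast. The
length of this broadcast for the worst requests is called the load.

Maddah-Ali and Niesen \cite{MAN} studied this problem for $N$ files and $K$
users with caches of size $M$. Their scheme has \emph{uncoded placement}, that
is, each user stores a subset of the bits of the files. Wan, Tuninetti and
Piantanida \cite[Theorem~3]{WTP} showed that for $N\geq K$ no scheme with
uncoded placement does better, even with unequal caches and unequal files.
Their proof applies the acyclic index coding bound of \cite{ABKSW} to a graph
on the sub-files, adds up the resulting inequalities by means of a binomial
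identity, and then eliminates the sub-file sizes.

Several other proofs have appeared since. Yu, Maddah-Ali and Avestimehr
\cite{YMA} use a genie-aided user, Fano's inequality, a binomial summation and
Jensen's inequality. They also settle the case $N<K$, for which see
\cite{WTPj} as well. Krishnan, Natarajan and Lalitha \cite{KNL} obtain the
corner points of the tradeoff from a general bound for data exchange, which
they prove by induction. The shortest proof that we know of is in the recent
work of Tuninetti \cite[Appendix~A]{Tun}, on a model that also allows offline
users. It assumes zero error and equal file lengths, and it combines a
partition into sub-files, an induction on conditional entropies, a
hypergeometric probability, Pascal's rule and Jensen's inequality.

{\bf Contributions.}
We give a shorter and more elementary proof of the whole of
\cite[Theorem~3]{WTP}: all memory sizes, both sum constraints, and decoding
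with high probability. Put the users in some order, and \emph{mark} a bit if
it is requested by a user who precedes everyone who caches it. By the
pigeonhole principle, the broadcast is at least as long as the number of
marked bits. For a random order and random distinct demands, a bit cached by
$t$ users is marked with probability
\[
(K-t)\cdot\frac{1}{N}\cdot\frac{1}{t+1}.
\]
The outer factors are the local and the global caching gain of \cite{MAN}, so
the optimal load is read off with no sum to evaluate. Decoding errors need no
separate treatment, and the resulting bound on the success probability is
tight.

The plan of ordering the users and averaging over orders and demands is due to
\cite{WTP}, and our marked bits are the bits of the acyclic set of
\cite[Lemma~1]{WTP}. Working with single bits and closing with Jensen's
inequality follows \cite{YMA}. A weight $1/(t+1)$ for each missing bit already
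appears in \cite{KNL}, where the resulting bound is also related to the index
coding bound. We obtain this weight as in the random-order proof of the
Caro--Wei inequality \cite{AS} (see \cite{Gru} for that inequality in directed
graphs). Our pigeonhole step is a confusability argument of the kind familiar
in index coding \cite{BBJK}. What we add is the combination of these ideas
into a proof that dispenses with the information-theoretic and the binomial
parts of the earlier ones. No result of the cited papers is assumed.

{\bf Paper Outline.}
Section~\ref{sec:model} fixes the model and recalls the achievable scheme.
Section~\ref{sec:main} states the theorem, illustrates it and proves it.
Section~\ref{sec:conc} concludes.

{\bf Notations.}
We write $[a:b]$ for $\{a,\ldots,b\}$, $|\cdot|$ for the size of a set or of a
file, and $\oplus$ for bit-wise addition modulo two. Logarithms are to
base~$2$.

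\section{System Model and Known Results}
\label{sec:model}

Let $M\in[0,N]$, and let one unit of file be $B$ bits. The server holds files
$F_1,\ldots,F_N$, which consist of $T$ independent uniform bits in total. We
call each of the $2^T$ possible values of $(F_1,\ldots,F_N)$ a \emph{library}.

In the placement phase, user $k\in[1:K]$ stores the bits in a set
$\mathcal{Z}_k$ of positions, which depends neither on the library nor on the
demands. The file lengths and the sets $\mathcal{Z}_k$ are arbitrary, except
that
\begin{align}
T=\sum_{i=1}^{N}|F_i|\geq NB,
\qquad
\sum_{k=1}^{K}|\mathcal{Z}_k|\leq KMB.
\label{eq:sums}
\end{align}

In the delivery phase, user $k$ requests $F_{d_k}$, and the demand vector
$\mathbf{d}=(d_1,\ldots,d_K)$ becomes known to all. The server broadcasts a
signal of $n$ bits, which may be any function of $\mathbf{d}$ and the library.
Each user estimates its file as a function of $\mathbf{d}$, the signal and its
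cache. The \emph{success probability} $p$ is the minimum over $\mathbf{d}$ of
the probability that all $K$ estimates are correct. Random delivery does not
help, since for each $\mathbf{d}$ the randomness can be fixed at its best
value.

A load $L$ is achievable if some sequence of schemes has $B\to\infty$,
$\limsup n/B\leq L$ and $p\to1$. The infimum of the achievable loads is
denoted by $L^{*}_{\mathrm{u}}(M)$.

\subsection{Identical Cache Size and Identical File Length Case}
\label{sub:MAN}

Define $f$ on $[0,K]$ by
\begin{align}
f(t):=\frac{K-t}{t+1}=\frac{K+1}{t+1}-1,\qquad t\in[0:K],
\label{eq:f}
\end{align}
and by linear interpolation between consecutive integers. It is non-negative,
decreasing and convex, because the function that it interpolates is.

The scheme of \cite{MAN} achieves the load $f(KM/N)$ with files of $B$ bits
and caches of $MB$ bits. Suppose first that $t=KM/N$ is an integer. Cut each
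file $F_i$ into equal pieces $F_{i,\mathcal{W}}$, one for every set
$\mathcal{W}$ of $t$ users, and give $F_{i,\mathcal{W}}$ to the users in
$\mathcal{W}$. Each user then holds a fraction $t/K=M/N$ of each file. For
every set $\mathcal{S}$ of $t+1$ users, broadcast
$\bigoplus_{k\in\mathcal{S}}F_{d_k,\mathcal{S}\setminus\{k\}}$. A member of
$\mathcal{S}$ holds all the terms but its own, and so recovers its own. The
users lack $(K-t)B$ bits altogether, and these are delivered $t+1$ at a time,
so the load is $f(t)$.

If $KM/N=t+\lambda$ with $t$ an integer and $0<\lambda<1$, use the parameter
$t$ on a fraction $1-\lambda$ of each file and $t+1$ on the rest. The load is
$(1-\lambda)f(t)+\lambda f(t+1)=f(KM/N)$. When a part cannot be cut evenly,
round its length down, and send the leftover bits of the requested files as
they are. This costs $O(1)$ bits as $B\to\infty$.

\subsection{Connection to Index Coding}
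\label{sub:IC}

This subsection serves only for comparison. Once the placement and the demands
are fixed, delivery is an index coding problem, and every order of the users
yields an acyclic set of requested bits \cite{WTP}. The proofs in
\cite{WTP,YMA,Tun} bound the size of this set through entropy inequalities.
They then count it \emph{position by position} in the order, which for
$N\geq K$ leads to the identity
\[
\sum_{i=1}^{K}\frac{\binom{K-t}{i}}{\binom{K}{i}}=\frac{K-t}{t+1}
\]
or to an equivalent one. We count \emph{user by user} instead. All users who
lack a given bit contribute the same amount, so no identity is needed.

\section{Main Result}
\label{sec:main}

The first assertion below is \cite[Theorem~3]{WTP}. The second is the form of
the converse that our argument gives.

\begin{thm}
\label{thm:main}
Let $N\geq K$ and $M\in[0,N]$. Under uncoded placement and the sum
constraints~\eqref{eq:sums},
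\[
L^{*}_{\mathrm{u}}(M)=f(KM/N),
\]
and this load is achieved by the scheme of \cite{MAN} with equal cache sizes
and equal file lengths. Moreover, for every $B$, every scheme with success
probability $p>0$ satisfies
\begin{align}
n+\log(1/p)\;\geq\;B\,f(KM/N).
\label{eq:main}
\end{align}
\end{thm}

Achievability was shown in Section~\ref{sub:MAN}, and the converse follows
from~\eqref{eq:main} on dividing by $B$ and letting $B\to\infty$. It remains
to prove~\eqref{eq:main}. We begin with an example, on which the general proof
does not depend.

\subsection{Example for $N=K=3$}

Assume zero error, take the order $1,2,3$, and let $\mathbf{d}=(1,2,3)$. Mark
the bits of $F_1$ that user~1 lacks, the bits of $F_2$ that users 1 and 2 both
lack, and the bits of $F_3$ that everybody lacks. Consider two libraries that
differ only in marked bits. If they differ in $F_1$, then user~1, who caches
no marked bit, can tell them apart only through the signal. If they agree in
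$F_1$ and differ in $F_2$, the same is true of user~2, all of whose marked
bits lie in $F_1$. Otherwise it is true of user~3. Hence $n$ is at least the
number of marked bits.

Now draw the order and the distinct demands at random. A bit cached by user~3
alone is marked if user~1 requests its file and precedes user~3, or if user~2
does. This has probability $2\cdot\frac13\cdot\frac12$. In the same way, bits
cached by $0,1,2,3$ users are marked with probabilities
$1,\frac13,\frac19,0$. These are one third of the loads $3,1,\frac13,0$ at the
corner points of the scheme in Section~\ref{sub:MAN}.

\subsection{General Proof of Theorem~\ref{thm:main}}

Fix a scheme. Given a demand vector and an order of the users, call a bit
position \emph{marked} if its file is requested by a user who comes strictly
before every user that caches it. Let $m$ be the number of marked bits.

\begin{lem}
\label{lem:count}
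For every demand vector and every order, $m\leq n+\log(1/p)$.
\end{lem}
\begin{IEEEproof}
Call a library \emph{good} if all users decode it correctly. Take two
different good libraries that agree on the unmarked bits, and let $k$ be the
first user whose requested file is not the same in both. Any bit on which they
differ is marked on account of $k$ or of a later user, so $k$ does not cache
it. Thus $k$ has the same cache content in the two cases but outputs different
files, and the two signals must differ.

A good library is therefore determined by its signal and its unmarked bits.
There are at least $p\,2^{T}$ good libraries, so
$p\,2^{T}\leq 2^{n}\,2^{T-m}$.
\end{IEEEproof}

Choose the order uniformly at random. Independently, choose $\mathbf{d}$
uniformly among the demand vectors with distinct entries, which exist because
$N\geq K$. Let $b$ be a bit position, cached by $t_b$ users. Each of the other
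$K-t_b$ users requests the file of $b$ with probability $1/N$ and,
independently, precedes those $t_b$ users with probability $1/(t_b+1)$. No two
users request the same file, so
\begin{align}
\Pr[\,b\text{ is marked}\,]
=(K-t_b)\cdot\frac{1}{N}\cdot\frac{1}{t_b+1}
=\frac{f(t_b)}{N}.
\label{eq:prob}
\end{align}

Since $\sum_b t_b=\sum_k|\mathcal{Z}_k|$, the mean $\bar t$ of the $T$ numbers
$t_b$ is at most $KM/N$ by~\eqref{eq:sums}. Lemma~\ref{lem:count},
equation~\eqref{eq:prob} and Jensen's inequality now give
\begin{align*}
n+\log(1/p)\geq\mathbb{E}[m]
&=\frac{1}{N}\sum_{b}f(t_b)\\
&\geq\frac{T}{N}\,f(\bar t\,)
\geq B\,f(KM/N),
\end{align*}
where the last step holds because $T\geq NB$ and $f$ is non-negative and
decreasing. This is~\eqref{eq:main}, and the theorem is proved.
\hfill$\blacksquare$

\medskip
We note that~\eqref{eq:main} cannot be improved. Suppose that the scheme of
Section~\ref{sub:MAN} needs no rounding, and let $r=Bf(KM/N)-n\geq0$. Omit the
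last $r$ bits of its signal, and let the users take them to be zero. These
bits are linear functions of the library over $\mathbb{F}_2$, so they all
vanish with probability at least $2^{-r}$. By~\eqref{eq:main}, the best
success probability with $n$ broadcast bits is then exactly $2^{-r}$.

\section{Conclusion and Further Work}
\label{sec:conc}

We reproved the theorem of \cite{WTP}, with its sum constraints on caches and
files, by counting libraries and computing the probability that one bit is
marked. The same count shows that, below the optimal load, the success
probability decays exponentially in the file length.

Two cases lie outside this paper. For $N<K$ the optimal load under uncoded
placement is known \cite{YMA,WTPj}; Lemma~\ref{lem:count} still holds there,
but the demands cannot all be distinct and the product in~\eqref{eq:prob} is
lost. For coded placement a cache may depend on every bit of the library, and
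a replacement for Lemma~\ref{lem:count} would be needed.

\end{document}
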